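\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{Instability of Couette flow under every sheared magnetic field\\ for the 2D incompressible viscous non-resistive MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
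We consider the Couette flow $(\gamma x_2,0)^\top$ of a viscous, perfectly conducting fluid in a parallel magnetic field $(\xi(x_2),0)^\top$, where $\xi'$ is a Schwartz function. We prove that this state is spectrally stable in the plane if and only if $\xi$ is constant. Every nonconstant profile has exponentially growing long waves, for every nonzero shear rate, every viscosity and every field strength. Under a generic condition on the profile we find the growth rate, which is of order $k^{2/3}$, $k^{5/6}$ or $k$ at small wavenumber $k$. On all sufficiently long periodic strips the instability is nonlinear: a perturbation of size $\eps$ produces a transverse velocity of order one in time $O(\log(1/\eps))$. This remains true with a resistivity as large as any fixed positive power of $\eps$. We also find the sharp order of the critical period for a weak bump on a uniform field, extend the linear instability to three dimensions, and give unstable channel flows in arbitrarily strong fields that are stable in ideal MHD.
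\end{abstract}

\tableofcontents

\section{Introduction}
In a perfectly conducting fluid the magnetic field lines move with the particles and act back on them through their tension. If the fluid is viscous and incompressible, its planar motion obeys the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
\pa_tu+u\cdot\nabla u-\Delta u+\nabla P=b\cdot\nabla b,\\
\pa_tb+u\cdot\nabla b=b\cdot\nabla u,\\
\diver u=\diver b=0.
\end{cases}
\end{equation}
Here $u=(u^1,u^2)^\top$ is the velocity, $b=(b^1,b^2)^\top$ is the magnetic field and $P$ is the total pressure. Any positive viscosity can be scaled to one. We work in $\R^2$ and on the strips $\Omega_L=(\R/L\Z)\times\R$.

A background field has a stabilizing effect on a fluid at rest. For a uniform field this was proved by Lin, Xu and Zhang \cite{LXZ}; see also \cite{RWXZ}. Cai, Han and Zhao \cite{CHZ} recently obtained global nonlinear stability for sheared fields $(\xi(x_2),0)^\top$ bounded away from zero, with no smallness condition on $\xi'$. A related result on the torus is in \cite{CS}.

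Sheared fields in plasmas are usually accompanied by sheared flows. The basic steady solution of \eqref{mhd} with both features is
\begin{equation}\label{steady}
u_s=(\gamma x_2,0)^\top,\qquad b_s=(\xi(x_2),0)^\top .
\end{equation}
The rigorous theory of \eqref{steady} in the presence of dissipation has concentrated on constant $\xi$; see \cite{Liss,ZZ,Kn}. For \eqref{mhd} itself, Dolce, Knobel and Zillinger \cite{DKZ} proved algebraic growth and norm inflation of the current in that case. Long-wave instability of periodic shear flows in a constant field, with resistivity, is studied in \cite{FFMP}.

Nonconstant $\xi$ has mostly been considered in ideal MHD. Linear damping is established in \cite{LMZZ,Li} under stability hypotheses. In the opposite direction, it has been known since Stern \cite{St} and Kent \cite{Ke} that a field can destabilize a stable flow. Chen and Morrison \cite{CM} gave a sufficient condition that applies to Couette flow, and Heifetz et al.\ \cite{HMNU} and Griffiths \cite{Gr} analyzed piecewise linear and infinitely thin field profiles. On the viscous side, the closest analogues are the interfacial instabilities caused by a surfactant \cite{FH1,FH2} or by a jump of elastic normal stress \cite{Ch,HHR,WR}, which were found by asymptotic and numerical methods.

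In this paper we decide the spectral stability of \eqref{steady} for \eqref{mhd} in the plane, for all profiles with $\xi'$ in the Schwartz class. The uniform field turns out to be the only stable one. In particular, every nonconstant field of this class that is stable by \cite{CHZ} becomes exponentially unstable in an arbitrarily weak Couette flow, once the period is long enough. We are not aware of an earlier proof of exponential instability of \eqref{steady} for \eqref{mhd}. The main open problem for \eqref{mhd}, whether large smooth solutions remain smooth, is not settled here.

\subsection{Reformulation of the problem}
By reflection we may take $\gamma>0$. Write $(x,y)=(x_1,x_2)$. We assume that $\xi$ is real and that
\begin{equation}\label{hyp}
\xi'\in\mathcal S(\R).
\end{equation}
The field may vanish and change sign. Set
\[
W=\xi^2,\qquad W_\pm=\lim_{y\to\pm\infty}W(y),\qquad J=W_+-W_- .
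\]
When $J=0$, we also set
\[
q_0=W-W_-\in\mathcal S(\R),\qquad Q=\int_\R q_0\dd y .
\]

Consider perturbations of wavenumber $k>0$,
\[
u-u_s=e^{ikx}(\pa_y\phi,-ik\phi)^\top,\qquad b-b_s=e^{ikx}(\pa_ya,-ika)^\top .
\]
With $\Delta_k=\pa_y^2-k^2$ and $\omega=-\Delta_k\phi$, the linearization of \eqref{mhd} is
\begin{equation}\label{lin}
\begin{cases}
\pa_t\omega+i\gamma ky\,\omega-\Delta_k\omega=-ik(\xi\Delta_ka-\xi''a),\\
\pa_ta+i\gamma ky\,a=ik\xi\phi .
\end{cases}
\end{equation}
We call $k$ \emph{unstable} if \eqref{lin} has a nonzero solution $e^{\lambda t}(\omega,a)$ with $\re\lambda>0$ and $(\omega,a)\in L^2\times H^2$. Such a $\lambda$ is an \emph{unstable eigenvalue}. The state \eqref{steady} is \emph{spectrally stable} in the plane if no $k>0$ is unstable, and on $\Omega_L$ if no positive multiple of $2\pi/L$ is unstable. Eliminating $a$ gives
\begin{equation}\label{OS}
(\lambda+i\gamma ky-\Delta_k)(-\Delta_k)\phi
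=k^2\big(\pa_yW\pa_y-k^2W\big)\frac{\phi}{\lambda+i\gamma ky}.
\end{equation}

We pass to the scale on which viscosity balances the shear:
\begin{equation}\label{scale}
\delta=(\gamma k)^{1/3},\qquad Y=\delta y,\qquad \lambda=\delta^2\sigma,\qquad
\kappa=\frac k\delta=\frac{\delta^2}\gamma,\qquad z=\sigma+iY .
\end{equation}
Put $q(Y)=W(Y/\delta)-W_-$ and $\chi=\phi/z$. With derivatives now taken in $Y$, equation \eqref{OS} becomes
\[
(z-\Delta_\kappa)(-\Delta_\kappa)\phi=\frac\kappa\gamma\big(W_-\Delta_\kappa\chi+(q\chi')'-\kappa^2q\chi\big).
\]
Let $\widehat\phi(p)=\int e^{-ipY}\phi\dd Y$ and $K=(p^2+\kappa^2)^{1/2}$, and define $f$ by the first of the identities
\begin{equation}\label{phif}
\widehat\phi=\frac{\kappa}{K^2}\,f,\qquad
\widehat\chi(p)=\int_p^\infty e^{-\sigma(r-p)}\widehat\phi(r)\dd r .
\end{equation}
The second identity expresses $\chi=\phi/z$. The eigenvalue problem now reads
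\begin{equation}\label{feq}
(\sigma+K^2-\pa_p)f=\frac1\gamma G[f],\qquad
G[f]=-W_-K^2\widehat\chi+ip\,\widehat{q\chi'}-\kappa^2\widehat{q\chi}.
\end{equation}

\subsection{Main results and key ideas}
The growth rates are described by the functions
\begin{equation}\label{AB}
A(z)=\int_0^\infty p\,e^{-p^3/3-zp}\dd p,\qquad
B(\sigma)=\frac1\sigma\int_0^\infty e^{-\sigma t}\,\frac{1-e^{-t^3/3}}{t^2}\dd t .
\end{equation}
Note that $A_0:=A(0)=3^{-1/3}\Gamma(2/3)$ and $A'(0)=-1$.

\begin{theorem}\label{thm1}
Let $\gamma>0$ and assume \eqref{hyp}. The state \eqref{steady} is spectrally stable in the plane if and only if $\xi$ is constant. If $\xi$ is not constant, there are arbitrarily small unstable wavenumbers, and there is $L_0$ such that \eqref{steady} is spectrally unstable on $\Omega_L$ for every $L\ge L_0$.

In each of the following cases every sufficiently small $k>0$ is unstable, with an eigenvalue $\lambda$ that behaves as stated when $k\to0$.
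\begin{enumerate}
\item[(i)] If $J\ne0$, then $\lambda=(\gamma k)^{2/3}(\sigma_*+o(1))$, where $\re\sigma_*>0$ and $B(\sigma_*)=2i\gamma/J$.
\item[(ii)] If $J=0$ and $Q>0$, then $\re\lambda=(A_0Q/2)^{1/2}\gamma^{1/3}k^{5/6}+O(k)$.
\item[(iii)] If $J=0$ and $Q<0$, then $\re\lambda=\frac14|Q|k+O(k^{7/6})$.
\end{enumerate}
\end{theorem}

For example, the Harris sheet $\xi=\tanh y$ has $Q=-2$, so that $\re\lambda=k/2+O(k^{7/6})$ for every $\gamma>0$. The range of $k$ and the error terms depend on $\gamma$ and $\xi$.

In the nonlinear statement we allow a resistivity $\eta\ge0$. This means that $\eta\Delta b$ is added to the right side of the second equation of \eqref{mhd}. No force is applied, so for $\eta>0$ the profile diffuses.

\begin{theorem}\label{thm2}
Let $\gamma>0$, let $\xi$ be nonconstant and satisfy \eqref{hyp}, and let $L\ge L_0$. There are constants $\mu,\theta,c>0$ and real divergence-free fields $v_*,h_*\in H^\infty(\Omega_L)$ with the following property. Let $\alpha>0$, let $\eps>0$ be small enough depending on $\alpha$, and let $0\le\eta\le\eps^\alpha$. Then the solution with initial data $(u_s+\eps v_*,\,b_s+\eps h_*)$ is smooth up to the time $T_\eps=\mu^{-1}\log(\theta/\eps)$, and
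\begin{equation}\label{growth}
\|u^2(t)\|_{L^2(\Omega_L)}\ge c\,\eps e^{\mu t},\qquad 0\le t\le T_\eps .
\end{equation}
In particular, $\|u^2(T_\eps)\|_{L^2}\ge c\theta$.
\end{theorem}

\begin{remark}
Taking $\eps=\eta^N$ shows that, as $\eta\to0$ at fixed viscosity, there is no stability threshold of the form $\eta^N$ in any Sobolev norm. The Couette flow in Theorem \ref{thm2} can also be replaced by a decaying shear flow of finite energy; see Remark \ref{finite}.
\end{remark}

Long periods are necessary. For a weak bump on a uniform field, the next result gives the exact order of the period at which stability is lost.

\begin{theorem}\label{thm3}
Let $\gamma,m>0$, and let $q_*\in\mathcal S(\R)$ be real with $\int q_*>0$. There are $c,C>0$ such that, for all small $\beta>0$, the state \eqref{steady} with $\xi=(m^2+\beta q_*)^{1/2}$ is spectrally stable on $\Omega_L$ for $L\le c\beta^{-3}$ and spectrally unstable for $L\ge C\beta^{-3}$.
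\end{theorem}

In three dimensions a change in the direction of the field is enough, even if its strength is constant.

\begin{corollary}\label{cor3d}
Consider \eqref{mhd} in $\R^3$, linearized at $u_s=(\gamma x_2,0,0)^\top$ and $b_s=(\xi_1(x_2),0,\xi_3(x_2))^\top$, where $\gamma>0$ and $\xi_1',\xi_3'\in\mathcal S(\R)$. If $b_s$ is not constant, there is an exponentially growing mode that is a plane wave in $(x_1,x_3)$ and is square integrable in $x_2$.
\end{corollary}

The results above use the unbounded extent of the flow. In the channel $|y|<1$, ideal MHD has no growing modes once $|\xi|>\gamma$; we recall the argument in Section \ref{sec:channel}. This criterion fails for \eqref{mhd}.

\begin{theorem}\label{thm4}
Let $\gamma>0$ and $0<m<m'$. There are a smooth monotone function $\xi:[-1,1]\to[m,m']$ and a wavenumber $k>0$ for which \eqref{lin}, with the wall conditions $\phi=\pa_y\phi=a=0$ at $y=\pm1$, has an exponentially growing mode.
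\end{theorem}

The mechanism in Theorem \ref{thm4} is the magnetic counterpart of the one described in \cite{Ch,HHR}.

We now explain the proof of Theorem \ref{thm1}. As $k\to0$, the factor $\kappa/K^2$ in \eqref{phif} concentrates at $p=0$. Thus $\phi$ is nearly constant across the viscous layer, and the right side of \eqref{feq} is nearly an operator of rank one. Reductions of this kind are familiar for weakly coupled Schr\"odinger operators \cite{Si} and for vorticity defects \cite{BDY}. Here it leads to the dispersion relation
\begin{equation}\label{disp}
\frac1{2\gamma}\int_\R q(Y)\,\frac{A(\sigma+iY)}{(\sigma+iY)^2}\dd Y\approx1 .
\end{equation}
The uniform part of the field drops out, however strong it is. Indeed, the shear transports frequencies toward $p=-\infty$, and the leading contribution of $W_-$ is supported in $p<0$.

The main point is that \eqref{disp} always has a root in the right half-plane. If $J=0$ and $Q\ne0$, it reduces to
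\[
\sigma^2\approx\frac{\delta Q}{2\gamma}(A_0-\sigma).
\]
For $Q>0$ there is a positive root. For $Q<0$ the roots are imaginary to leading order, and the viscous term $A'(0)\sigma$ moves them to the right. Their real part is only of order $\delta$, so the error in \eqref{disp} must be estimated very close to the continuous spectrum. If $J=Q=0$, the left side decays so fast in $\sigma/\delta$ that it must take positive values. If $J\ne0$, the limiting relation has no small parameter, and we prove that $B$ takes every nonzero imaginary value in the right half-plane.

For Theorem \ref{thm2} we use Grenier's method of approximate solutions \cite{Gre}. It requires resolvent bounds for large $|\operatorname{Im}\lambda|$. In that limit the critical layer moves to a region where the field is uniform, and the stable half of Theorem \ref{thm1} applies.

We write $\|\cdot\|_r$ for the norm of $L^r(\R)$, $H^\infty=\bigcap_sH^s$, and $\|g\|_{\mathcal A}=\frac1{2\pi}\|\widehat g\|_1$.

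Section \ref{sec:prelim} contains the resolvent estimates and a stability criterion. Section \ref{sec:disp} justifies \eqref{disp}, and Section \ref{sec:roots} finds its roots. Section \ref{sec:semigroup} bounds the linear evolution. Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and Corollary \ref{cor3d} are proved in Section \ref{sec:main}, and Theorem \ref{thm4} in Section \ref{sec:channel}. The appendix treats the range of $B$.

\section{Preliminary estimates and a stability criterion}\label{sec:prelim}

\begin{lemma}\label{airy}
Let $k>0$ and $\re\lambda>0$, and let $s\ge-1$ be an integer. For $g\in H^s(\R)$, the equation $(\lambda+i\gamma ky-\Delta_k)\omega=g$ has exactly one tempered solution, and
\[
\|\omega\|_{H^{s+2}}+\|y\omega\|_{H^s}\le C\|g\|_{H^s}.
\]
In particular, the solution operator is compact on $H^s$ for $s\ge0$. Moreover, every solution $\phi\in H^1$ of \eqref{OS} belongs to $H^\infty$.
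\end{lemma}

\begin{proof}
The Fourier transform of a nonzero homogeneous solution grows like the exponential of a cubic at $+\infty$. This gives uniqueness.

For existence, replace the coefficient $y$ by $n\tanh(y/n)$. The Lax--Milgram lemma gives a solution with $\|\omega\|_{H^1}\le C\|g\|_{H^{-1}}$, uniformly in $n$. All derivatives of the new coefficient are bounded uniformly in $n\ge1$, so differentiation and induction give the $H^{s+2}$ bound. We let $n\to\infty$ and read the bound for $y\omega$ from the equation. Compactness follows from Rellich's theorem.

Finally, if $\phi\in H^{s+2}$ solves \eqref{OS}, then the right side is in $H^s$, and hence $\phi\in H^{s+4}$.
\end{proof}

Thus any nonzero solution $\phi\in H^1$ of \eqref{OS} with $\re\lambda>0$ gives a smooth unstable mode, with $a=ik\xi\phi/(\lambda+i\gamma ky)$.

In the scaled Fourier variable, the tempered solution of $(\sigma+K^2-\pa_p)f=G$ is
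\[
\cR G(p)=\int_p^\infty\exp\Big(-\int_p^r(\sigma+K^2)\dd p'\Big)G(r)\dd r .
\]
We have
\begin{equation}\label{kernel}
\int_p^\infty e^{-\int_p^rK^2}K(r)^2\dd r=1,\qquad
\int_p^\infty e^{-\int_p^rK^2}\dd r\le\int_0^\infty e^{-t^3/12}\dd t,
\end{equation}
where the inequality uses $r^3-p^3\ge(r-p)^3/4$. Hence, for all $\kappa>0$ and $\re\sigma>0$,
\begin{equation}\label{Rinf}
\|\cR G\|_\infty\le C\big\|G/(1+K^2)\big\|_\infty
\end{equation}
with an absolute constant $C$.

\begin{proposition}\label{stable}
There is an absolute constant $c>0$ such that $k$ is not unstable whenever $J=0$ and
\begin{equation}\label{crit}
\|q_0\|_{\mathcal A}+(\gamma k)^{-1/3}\|q_0'\|_{\mathcal A}\le c\,\gamma\,e^{-\pi W_-/\gamma}.
\end{equation}
In particular, a constant profile has no unstable wavenumber.
\end{proposition}

\begin{proof}
Let $\phi\in H^2$ solve \eqref{OS} with $\re\lambda>0$, and use the variables \eqref{scale}. Put $I(p)=\int_p^\infty|\widehat\phi|$ and $I_*=I(-\infty)<\infty$. By \eqref{phif}, $|\widehat\chi(p)|\le I(p)$.

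Denote the left side of \eqref{crit} by $e_0$. By scaling, $e_0=\|q\|_{\mathcal A}+\|q'\|_{\mathcal A}$. The identity $(q\chi')'-\kappa^2q\chi=\Delta_\kappa(q\chi)-(q'\chi)'$ gives
\[
|G[f](p)|\le W_-K^2I(p)+(1+K^2)\,e_0I_* .
\]
Since $I$ is nonincreasing and $f=\gamma^{-1}\cR G[f]$, we obtain from \eqref{kernel} that $\gamma|f(p)|\le W_-I(p)+Ce_0I_*$. Using $\int_\R\kappa K^{-2}\dd p=\pi$, we find
\[
I(p)=\int_p^\infty\frac{\kappa|f|}{K^2}\dd r
\le\frac{C\pi e_0}\gamma I_*+\frac{W_-}\gamma\int_p^\infty\frac\kappa{K^2}I\dd r .
\]
Gronwall's inequality yields $I_*\le C\pi\gamma^{-1}e^{\pi W_-/\gamma}e_0I_*$. If $c$ is small, this forces $\phi=0$.
\end{proof}

\section{The dispersion relation}\label{sec:disp}
The error in \eqref{disp} is controlled by the quantities
\[
M=1+\Big\|\frac q{z^2}\Big\|_1,\qquad
N=1+\Big\|\frac qz\Big\|_{4/3}+\Big\|\frac{|Y|^{3/4}q}{z^2}\Big\|_1 .
\]
Since $q$ is bounded, they are finite and continuous in $\sigma$ for $\re\sigma>0$.

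\begin{proposition}\label{reduction}
Let $\Lambda>0$. There are $c,C>0$, depending only on $\Lambda$, $\gamma$ and $W_-$, with the following property. For $0<\kappa\le1/2$ there is a holomorphic function $F$ on the set
\[
\{\sigma:\ \re\sigma>0,\ |\sigma|<\Lambda,\ \kappa^{3/4}N<c\}
\]
such that
\begin{equation}\label{Fest}
\Big|F(\sigma)-\frac1{2\gamma}\int_\R q\,\frac{A(z)}{z^2}\dd Y\Big|\le C\kappa^{3/4}NM .
\end{equation}
If $F(\sigma)=1$, then $\lambda=\delta^2\sigma$ is an unstable eigenvalue.
\end{proposition}

\begin{proof}
\textbf{Step 1: The function space.}
Let $X$ be the Banach space of continuous functions on $\R$ with finite norm
\[
\|f\|_X=\|f\|_\infty+\sup_{0<|p|\le1}\frac{|f(p)-f(0)|}{|p|}.
\]
From \eqref{Rinf} and $(\cR G)'=(\sigma+K^2)\cR G-G$ we get
\begin{equation}\label{RX}
\|\cR G\|_X\le C\big\|G/(1+K^2)\big\|_\infty .
\end{equation}
For $f\in X$, define $\phi,\chi\in H^1$ by \eqref{phif}, and set
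\[
\ell(f)=\phi(0)=\frac1{2\pi}\int_\R\frac{\kappa f}{K^2}\dd p .
\]
We shall use the elementary bounds
\begin{equation}\label{poisson}
\int_\R\frac{\kappa\min(1,|p|)}{K^2}\dd p\le C\kappa\log\frac1\kappa\le C\kappa^{3/4},\qquad
\int_{|p|}^\infty\frac{\kappa\dd r}{K(r)^2}\le\frac{C\kappa}{K(p)} .
\end{equation}
The first one implies
\begin{equation}\label{ell}
|\ell(f)-\tfrac12f(0)|\le C\kappa^{3/4}\|f\|_X .
\end{equation}

\textbf{Step 2: The part of rank one.}
Replacing $\phi$ by the constant $1$ in the first two terms of $G[f]$ gives
\[
G_0(p)=-2\pi W_-K^2e^{\sigma p}\mathbf 1_{\{p<0\}}+p\,\widehat{q/z^2}(p).
\]
We claim that
\begin{equation}\label{rankone}
|G[f]-\ell(f)G_0|\le C\kappa^{3/4}N\,(1+K^2)\,\|f\|_\infty .
\end{equation}
Normalize $\|f\|_\infty=1$. For $p\ge0$, \eqref{poisson} gives $|\widehat\chi(p)|\le C\kappa/K$. For $p<0$,
\[
\widehat\chi(p)-2\pi\ell(f)e^{\sigma p}
=\int_p^\infty\big(e^{-\sigma(r-p)}-e^{\sigma p}\big)\widehat\phi(r)\dd r-e^{\sigma p}\int_{-\infty}^p\widehat\phi(r)\dd r .
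\]
The difference of exponentials has modulus at most $\min(2,\Lambda|r|)$. By \eqref{poisson}, the whole expression is therefore $O(\kappa^{3/4}+\kappa/K)$. This proves \eqref{rankone} for the terms containing $W_-$.

For the terms containing $q$, the Hausdorff--Young and H\"older inequalities give
\[
\|\phi'\|_4\le C\Big\|\frac{\kappa p}{K^2}\Big\|_{4/3}\le C\kappa^{3/4},\qquad
\|\phi\|_4\le C\kappa^{-1/4},\qquad
|\phi(Y)-\phi(0)|\le C\kappa^{3/4}|Y|^{3/4}.
\]
Since
\[
\chi'+\frac{i\phi(0)}{z^2}=\frac{\phi'}z-i\,\frac{\phi-\phi(0)}{z^2},
\]
we conclude that
\[
\big\|q\chi'+i\ell(f)\,q/z^2\big\|_1+\kappa^2\|q\chi\|_1\le C\kappa^{3/4}N .
\]
Taking Fourier transforms completes the proof of \eqref{rankone}.

\textbf{Step 3: The scalar equation.}
Put $f_0=\gamma^{-1}\cR G_0$. By \eqref{RX} and \eqref{rankone},
\[
\gamma^{-1}\cR G[f]=\ell(f)f_0+\cE f,\qquad \|f_0\|_X\le CM,\qquad \|\cE\|_{X\to X}\le C\kappa^{3/4}N .
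\]
Both $f_0$ and $\cE$ are holomorphic in $\sigma$, because $\sigma$ enters only through $1/z$ and through factors $e^{-\sigma t}$ with $t\ge0$. Choose $c$ so that $\|\cE\|\le1/2$, and define
\[
F(\sigma)=\ell\big((1-\cE)^{-1}f_0\big).
\]
If $F(\sigma)=1$, then $f=(1-\cE)^{-1}f_0$ solves \eqref{feq} and $\phi(0)=1$. By Lemma \ref{airy}, this gives an unstable mode.

By \eqref{ell}, $F=\frac12f_0(0)+O(\kappa^{3/4}NM)$. Only the values of $G_0$ on $p>0$ enter $f_0(0)$, so Fubini's theorem gives
\[
\gamma f_0(0)=\int_0^\infty p\,e^{-p^3/3-(\sigma+\kappa^2)p}\,\widehat{q/z^2}(p)\dd p
=\int_\R q\,\frac{A(z+\kappa^2)}{z^2}\dd Y .
\]
As $|A'|\le1$ in the right half-plane, replacing $A(z+\kappa^2)$ by $A(z)$ costs at most $\kappa^2M$. This proves \eqref{Fest}.
\end{proof}

\section{Construction of the unstable modes}\label{sec:roots}
In this section $\gamma$ and $\xi$ are fixed and $\delta\to0$. Recall that $\kappa^{3/4}=\gamma^{-3/4}\delta^{3/2}$.

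\subsection{Unequal field strengths at infinity}
The following fact is proved in Appendix \ref{app}.

\begin{lemma}\label{range}
For every real $t\ne0$, the equation $B(\sigma)=it$ has a solution with $\re\sigma>0$.
\end{lemma}

\begin{proposition}\label{step}
If $J\ne0$, then assertion \textup{(i)} of Theorem \ref{thm1} holds.
\end{proposition}

\begin{proof}
On compact subsets of $\{\re\sigma>0\}$, both $M$ and $N$ are bounded uniformly in $\delta$. Also $q\to J\mathbf 1_{\{Y>0\}}$ boundedly and almost everywhere. By \eqref{Fest} and dominated convergence,
\[
F(\sigma)\to\frac J{2i\gamma}\widetilde B(\sigma),\qquad
\widetilde B(\sigma)=i\int_0^\infty\frac{A(\sigma+iY)}{(\sigma+iY)^2}\dd Y,
\]
locally uniformly. We have $\widetilde B'=-A/\sigma^2$ and $\widetilde B(+\infty)=0$. Now $A/\sigma^2$ is the Laplace transform of $\varphi(t)=\int_0^t(t-p)pe^{-p^3/3}\dd p$, so $\widetilde B$ is the Laplace transform of $\varphi(t)/t$. Since
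\[
\Big(\frac{\varphi}t\Big)'=\frac1{t^2}\int_0^tp^2e^{-p^3/3}\dd p=\frac{1-e^{-t^3/3}}{t^2},
\]
we find $\widetilde B=B$. Lemma \ref{range} provides $\sigma_*$ with $B(\sigma_*)=2i\gamma/J$. By Hurwitz's theorem, $F=1$ has a root $\sigma_*+o(1)$ for all small $\delta$.
\end{proof}

\subsection{Equal field strengths at infinity}
Suppose that $J=0$, and write $\sigma=\delta s$. Then $\lambda=\gamma ks$ and $z=\delta(s+iy)$. Define
\begin{equation}\label{H}
H(s)=\int_\R\frac{q_0(y)}{(s+iy)^2}\dd y=\int_0^\infty te^{-st}\,\widehat{q_0}(t)\dd t,\qquad
Q_j=\int_\R y^jq_0\dd y .
\end{equation}

\begin{lemma}\label{expansion}
Fix $c_0,C_0>0$. For small $\delta$, the function $F(\delta s)$ is defined on the region $\re s\ge c_0$, $|s|\le C_0\delta^{-1/2}$, and there
\begin{equation}\label{Fexp}
2\gamma F(\delta s)=\frac{A_0}\delta H(s)-\int_\R\frac{q_0}{s+iy}\dd y+O\Big(\delta+\frac{\delta^{1/4}}{|s|^2}\Big).
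\end{equation}
Moreover, for every $n\ge0$ and uniformly for $\re s\ge c_0$,
\begin{equation}\label{moments}
H(s)=\sum_{j<n}\frac{(j+1)(-i)^jQ_j}{s^{j+2}}+O(|s|^{-n-2}),\qquad
\int_\R\frac{q_0}{s+iy}\dd y=\frac Qs+O(|s|^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
For $\re s\ge c_0$ we have
\begin{equation}\label{peetre}
\frac1{|s+iy|}\le\frac{1+|y|/c_0}{|s|}.
\end{equation}
Expand $(s+iy)^{-1}$ as a finite geometric sum with exact remainder, and differentiate in $s$. Since $q_0\in\mathcal S$, \eqref{peetre} then gives \eqref{moments}.

In the stated region, \eqref{peetre} also gives $M\le C\delta^{-1}|s|^{-2}$ and $N\le C\delta^{-1/4}$. Hence Proposition \ref{reduction} applies with $\Lambda=1$, and the error in \eqref{Fest} is $O(\delta^{1/4}|s|^{-2})$. Finally, $A(z)=A_0-z+O(|z|^2)$ uniformly for $\re z\ge0$, and $\|q\|_1=O(\delta)$. This proves \eqref{Fexp}.
\end{proof}

\begin{proposition}\label{bump}
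If $J=0$ and $Q\ne0$, then assertions \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm1} hold.
\end{proposition}

\begin{proof}
Translating the profile changes only the imaginary part of $\lambda$ in \eqref{OS}. We may therefore assume $Q_1=0$. Let
\[
s_0=\Big(\frac{A_0Q}{2\gamma\delta}\Big)^{1/2},
\]
which is positive if $Q>0$ and purely imaginary if $Q<0$. Consider $s=s_0+\zeta$, with $\zeta$ in the disc
\[
\Big|\zeta+\frac Q{4\gamma}\Big|\le\frac{|Q|}{8\gamma}.
\]
For either sign of $Q$ and small $\delta$, we have $\re s\ge|Q|/(8\gamma)$, and $|s|$ is comparable to $\delta^{-1/2}$. Lemma \ref{expansion} gives
\[
F(\delta s)=\frac{s_0^2}{s^2}-\frac Q{2\gamma s}+O(\delta)
=1-\frac2{s_0}\Big(\zeta+\frac Q{4\gamma}+O(\delta^{1/2})\Big).
\]
By Rouch\'e's theorem, $F=1$ at a point $\zeta=-Q/(4\gamma)+O(\delta^{1/2})$. The corresponding eigenvalue is
\[
\lambda=\gamma ks=\Big(\frac{A_0Q}2\Big)^{1/2}\gamma^{1/3}k^{5/6}-\frac{Qk}4+O(k^{7/6}).
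\]
Taking real parts proves both assertions.
\end{proof}

\begin{proposition}\label{degenerate}
If $J=Q=0$ and $q_0\not\equiv0$, then the set of unstable wavenumbers contains intervals of positive length arbitrarily close to $0$.
\end{proposition}

\begin{proof}
\textbf{Case 1: Some moment $Q_j$ is nonzero.}
By \eqref{moments}, $H(s)=c_1s^{-n}+O(|s|^{-n-1})$ with $c_1\ne0$ and $n\ge3$. Put $s=\delta^{-1/n}\zeta$. Lemma \ref{expansion} shows that
\[
F(\delta s)\to\frac{A_0c_1}{2\gamma}\,\zeta^{-n}
\]
locally uniformly in $\{\re\zeta>0\}$. As $n\ge3$, every nonzero complex number has an $n$th root in this half-plane. Hurwitz's theorem gives a root of $F=1$ for all small $\delta$.

\textbf{Case 2: $H$ has a zero in $\{\re s>0\}$.}
Since $q_0$ is real and nonzero, \eqref{H} shows that $H\not\equiv0$. By \eqref{Fexp}, $2\gamma\delta\,(F(\delta s)-1)\to A_0H(s)$ locally uniformly. Hurwitz's theorem applies again.

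\textbf{Case 3: All moments vanish and $H$ has no zero.}
Write $H=e^\psi$, with $\psi$ holomorphic in $\{\re s>0\}$. By \eqref{moments}, $H$ decays faster than any power on $\{\re s\ge1\}$. Hence there are real numbers $r_j\to\infty$ with $r_j|\psi'(r_j)|\to\infty$.

Let $D_j=\{|s-r_j|<r_j/2\}$. By Bloch's theorem, for large $j$ the function $\psi$ maps a subdomain of $D_j$ biholomorphically onto a disc of radius $5$. That disc contains a closed unit disc with center $w_j\in\R+2\pi i\Z$. Let $s(w)\in D_j$ be the inverse map, and set
\[
\delta_j=\frac{A_0e^{w_j}}{2\gamma}=\frac{A_0H(s(w_j))}{2\gamma}>0 .
\]
The decay of $H$ gives $\delta_jr_j^2\to0$. Thus Lemma \ref{expansion} applies on $D_j$ for $\delta\in[\delta_j,2\delta_j]$, and
\[
F(\delta s(w))=\frac{\delta_j}\delta\,e^{w-w_j}+o(1),\qquad|w-w_j|\le1,
\]
uniformly as $j\to\infty$. The main term equals $1$ at $w-w_j=\log(\delta/\delta_j)\in[0,\log2]$, and stays uniformly away from $1$ on $|w-w_j|=1$. For large $j$, Rouch\'e's theorem gives a root of $F=1$ for every $\delta\in[\delta_j,2\delta_j]$.
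\end{proof}

\section{Estimate of the linear evolution}\label{sec:semigroup}
For $k>0$, let $\mu(k)$ be the supremum of the real parts of the unstable eigenvalues, with $\mu(k)=0$ if there are none. The $L^2$ energy identity for the velocity and the magnetic field of an eigenmode gives
\begin{equation}\label{mubound}
\mu(k)\le C(\gamma+\|\xi'\|_\infty),\qquad k>0 .
\end{equation}
We use the Gearhart--Pr\"uss theorem \cite{Pr} in the following form. If the generator of a strongly continuous semigroup on a Hilbert space has a uniformly bounded resolvent on $\{\re\lambda\ge\mu'\}$, then the semigroup has norm $O(e^{\mu't})$.

\begin{proposition}\label{semigroup}
Let $k>0$, let $s\ge0$ be an integer, and let $\mu'>\mu(k)$. The solution operator of \eqref{lin} has norm at most $Ce^{\mu't}$ on $H^s\times H^{s+2}$. If $\mu(k)>0$, then some eigenvalue has real part $\mu(k)$.
\end{proposition}

\begin{proof}
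The diagonal part of \eqref{lin} is solved explicitly by the Fourier transform, and defines a strongly continuous semigroup of polynomial growth on $H^s\times H^{s+2}$. The coupling operators
\[
\mathcal B_1a=-ik(\xi\Delta_ka-\xi''a),\qquad \mathcal B_2\omega=ik\xi(-\Delta_k)^{-1}\omega
\]
are bounded from $H^{s+2}$ to $H^s$ and from $H^s$ to $H^{s+2}$, respectively. Hence \eqref{lin} defines a strongly continuous semigroup, and the resolvent of its generator is uniformly bounded for large $\re\lambda$.

For $\re\lambda>0$, eliminating $a$ reduces the resolvent equation to the inversion of $1-\mathcal K$ on $H^s$, where
\[
\mathcal K=\mathcal B_1(\lambda+i\gamma ky)^{-1}\mathcal B_2(\lambda+i\gamma ky-\Delta_k)^{-1}.
\]
By Lemma \ref{airy}, $\mathcal K$ is compact, and $1-\mathcal K$ is invertible exactly when $\lambda$ is not an unstable eigenvalue.

Write $\lambda=r+i\tau$. Translation in $y$ conjugates $\mathcal K$ unitarily to the operator $\mathcal K(r,\tau)$ given by the same formula, with $\lambda$ replaced by $r$ and $\xi$ replaced by $\xi(\cdot-\tau/(\gamma k))$. As $\tau\to\pm\infty$, the translated operators $\mathcal B_1,\mathcal B_2$ converge strongly to those of a constant profile. The rightmost factor of $\mathcal K(r,\tau)$ is compact and independent of $\tau$. Therefore $\mathcal K(r,\tau)$ extends to a norm continuous function on $(0,\infty)\times[-\infty,\infty]$.

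At $\tau=\pm\infty$, the operator $1-\mathcal K(r,\tau)$ is invertible by Proposition \ref{stable}. It follows that, for every $r_0>0$, the eigenvalues with $\re\lambda\ge r_0$ form a compact set. This proves the last assertion. It also follows that $(1-\mathcal K(r,\tau))^{-1}$ is bounded on $[\mu',r_1]\times[-\infty,\infty]$ for every $r_1>\mu'$. The norms of the two diagonal resolvents do not depend on $\tau$. Thus the full resolvent is bounded on $\{\re\lambda\ge\mu'\}$, and the Gearhart--Pr\"uss theorem applies.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Linear stability and instability}
We use a simple observation: if all wavenumbers in $[k_1,k_2]\subset(0,\infty)$ are unstable, then \eqref{steady} is spectrally unstable on $\Omega_L$ whenever $L\ge2\pi/(k_2-k_1)$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Constant profiles are stable by Proposition \ref{stable}. If $\xi$ is not constant, then by continuity neither is $W$. Exactly one of Propositions \ref{step}, \ref{bump} and \ref{degenerate} then applies. Each gives intervals of unstable wavenumbers arbitrarily close to $0$, and the first two give the stated asymptotics.
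\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $q_0=\beta q_*$. Condition \eqref{crit} holds for all $k\ge2\pi/L$ if $\beta$ and $\beta L^{1/3}$ are small. This proves stability.

Let $H_*$ be defined by \eqref{H} with $q_*$ in place of $q_0$. As $r\to\infty$, $r^2H_*(r\zeta)\to\zeta^{-2}\int q_*$ locally uniformly in $\{\re\zeta>0\}$. By Hurwitz's theorem there is $s_*$ with $\re s_*>0$ and $H_*(s_*)>0$. Put $d_*=A_0H_*(s_*)/(2\gamma)$.

Take $\delta=\beta d$ with $d$ near $d_*$, and $\sigma=\delta s$ with $s$ in a small closed disc about $s_*$. Then $M\le1+C\beta/\delta$ and $N\le1+C\beta\delta^{-1/4}$ are bounded, and the constants in Proposition \ref{reduction} are independent of $\beta$. Hence
\[
F(\delta s)\to\frac{d_*}d\,\frac{H_*(s)}{H_*(s_*)}\qquad\text{as }\beta\to0,
\]
uniformly in $s$ and $d$. Rouch\'e's theorem gives a root of $F=1$ for all small $\beta$ and all $d$ in a fixed interval about $d_*$. So there is an interval of unstable wavenumbers $k=\beta^3d^3/\gamma$ whose length is a fixed multiple of $\beta^3$.
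\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3d}]
We use Squire's reduction. Choose a unit vector $e$ in the $(x_1,x_3)$-plane with $\gamma_e:=\gamma\,e\cdot(1,0,0)^\top>0$ such that $\xi=e\cdot b_s$ is not constant. Consider perturbations proportional to $\exp(\lambda t+ik\,e\cdot x)$.

Their components in the plane spanned by $e$ and $(0,1,0)^\top$ solve \eqref{lin} with shear rate $\gamma_e$. Theorem \ref{thm1} gives a smooth unstable mode of this system. The remaining components $v^\perp,h^\perp$ must solve
\[
(\lambda+i\gamma_eky-\Delta_k)v^\perp-ik\xi h^\perp=g_1,\qquad
(\lambda+i\gamma_eky)h^\perp-ik\xi v^\perp=g_2,
\]
where $g_1,g_2\in L^2$ are determined by that mode. The diagonal part generates a contraction semigroup on $L^2\times L^2$, and the coupling is bounded and skew-adjoint. The system is therefore solvable for $\re\lambda>0$.
\end{proof}

\subsection{Nonlinear instability}

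\begin{proof}[Proof of Theorem \ref{thm2}]
The perturbation $U=(v,h)=(u-u_s,b-b_s)$ solves
\begin{equation}\label{pert}
\pa_tU=\cL U+\mathcal N(U,U)+\eta(\mathcal DU+S).
\end{equation}
Here $\cL$ is the linearization of \eqref{mhd} at \eqref{steady}, $\mathcal DU=(0,\Delta h)$, $S=(0,(\xi'',0)^\top)$, and
\[
\mathcal N(U,\widetilde U)=\big(\mathbb P(h\cdot\nabla\widetilde h-v\cdot\nabla\widetilde v),\ \widetilde h\cdot\nabla v-v\cdot\nabla\widetilde h\big),
\]
where $\mathbb P$ is the Leray projection. The only unbounded coefficient occurs in $\gamma y\pa_x$. This operator is skew-adjoint, and its commutator with $\pa_y$ has constant coefficients. So the usual energy method gives local smooth solutions of \eqref{pert}, which continue as long as the $H^3$ norm stays bounded.

\textbf{Step 1: Choice of the mode.}
On the Fourier modes $\pm k$ with $k>0$, the $H^{s+1}$ norm of $U$ is equivalent to the $H^s\times H^{s+2}$ norm of $(\omega,a)$. Thus Proposition \ref{semigroup} bounds $e^{t\cL}$ on these modes. On the mode $k=0$ we have $v^2=h^2=0$, and the linear evolution is $\pa_tv^1=\pa_y^2v^1$, $\pa_th^1=0$. This is a contraction in every $H^s$.

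Let $\bar\mu$ be the supremum of $\mu(k)$ over the positive multiples of $2\pi/L$. By Theorem \ref{thm1} and \eqref{mubound}, $0<\bar\mu<\infty$. Choose such a multiple $k_*$ with $\mu:=\mu(k_*)>\bar\mu/2$. Let $U_{1,0}(t)$ be the real part of an eigenmode with wavenumber $k_*$ and $\re\lambda=\mu$, and put $(v_*,h_*)=U_{1,0}(0)$. Since $\phi\ne0$ for an eigenmode, there is $c_1>0$ such that
\begin{equation}\label{lead}
\|v^2_{1,0}(t)\|_{L^2}=c_1e^{\mu t}.
\end{equation}

\textbf{Step 2: The approximate solution.}
Put $U_{0,0}=0$ and $U_{l,-1}=0$. For all pairs of nonnegative integers $(l,j)$ other than $(0,0)$ and $(1,0)$, define $U_{l,j}$ by induction on $l+j$ through $U_{l,j}(0)=0$ and
\[
(\pa_t-\cL)U_{l,j}=\sum_{l'\le l,\ j'\le j}\mathcal N(U_{l',j'},U_{l-l',j-j'})+\mathcal DU_{l,j-1}+\mathbf 1_{\{(l,j)=(0,1)\}}S .
\]
Then $U_{l,j}$ contains only the wavenumbers $-lk_*,(-l+2)k_*,\dots,lk_*$. With $\rho=\alpha\mu/2$, we claim that
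\begin{equation}\label{Ulj}
\|U_{l,j}(t)\|_{H^s}\le C_{l,j,s}\,e^{(l\mu+j\rho)t}\qquad\text{for every }s .
\end{equation}
By induction the source obeys this bound. The growth exponent of $e^{t\cL}$ on the modes present is $0$ if $l=0$, is $\mu$ if $l=1$, and is at most $\bar\mu<2\mu$ if $l\ge2$. In the first two cases $j\ge1$. The exponent is therefore always strictly less than $l\mu+j\rho$, and Duhamel's formula proves \eqref{Ulj}. For $j=0$ the constants do not depend on $\alpha$.

Let $n\ge1$ be an integer to be fixed in Step 3. Choose $n'$ with $\alpha n'/2\ge n+2$, and set
\[
U^{\rm app}=\sum_{l\le n,\ j\le n'}\eps^l\eta^jU_{l,j},\qquad E(t)=\eps e^{\mu t}.
\]
While $E\le1$, we have $\eta e^{\rho t}\le\eps^{\alpha/2}$. The residual $\mathrm{Res}$ of $U^{\rm app}$ in \eqref{pert} is a finite sum of terms of order $\eps^l\eta^j$ with $l>n$ or $j>n'$. Hence, for $\eps$ small depending on $\alpha$,
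\begin{equation}\label{res}
\|\mathrm{Res}\|_{H^3}\le C_nE^{n+1},\qquad \|U^{\rm app}\|_{H^4}\le C_nE+\tfrac14,
\end{equation}
where $C_n$ does not depend on $\alpha$.

\textbf{Step 3: The error.}
Let $Z=U-U^{\rm app}$, so that $Z(0)=0$. In the $H^3$ energy estimate for $Z$, the highest order transport terms vanish, the highest order magnetic terms cancel each other, and the viscous and resistive terms have a favorable sign. As long as $\|U^{\rm app}\|_{H^4}+\|Z\|_{H^3}\le1$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\|Z\|_{H^3}\le C_*\|Z\|_{H^3}+\|\mathrm{Res}\|_{H^3},
\]
where $C_*$ depends only on $\gamma$, $\xi$ and $L$. Fix $n$ with $n\mu\ge C_*$. Then \eqref{res} gives $\|Z\|_{H^3}\le\mu^{-1}C_nE^{n+1}$. For a small $\theta$ independent of $\alpha$, a continuity argument shows that this bound holds, and that the solution stays smooth, while $E\le\theta$. This is the interval $[0,T_\eps]$.

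The terms $U_{0,j}$ do not contribute to $u^2$. By \eqref{lead} and \eqref{Ulj},
\[
\|u^2(t)\|_{L^2}\ge c_1E-CE^2-C_\alpha\eps^{\alpha/2}E,
\]
with $C$ independent of $\alpha$. Decreasing first $\theta$ and then $\eps$ proves \eqref{growth} with $c=c_1/2$.
\end{proof}

\begin{remark}\label{finite}
Let $\eta=0$, and let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $0$. Put $V_R(t)=e^{t\pa_y^2}\big(\gamma y\,\vartheta(y/R)\big)$. Then $((V_R,0)^\top,b_s)$ solves \eqref{mhd} and has finite kinetic energy on $\Omega_L$. Estimate \eqref{growth} also holds for a perturbation of size $O(\eps)$ of this solution, provided that $R$ is large depending on $\eps$.

Indeed, $\pa_yV_R$ and its derivatives are bounded uniformly in $R\ge1$, so $C_*$ can be chosen uniformly. For fixed $\eps$, cut off the zero mode of $U^{\rm app}$ and the potentials of its other modes at a large value of $|y|$. The cutoff commutes with $\pa_t+\gamma y\pa_x$, so it changes $U^{\rm app}$ and the residual by arbitrarily small amounts. On the resulting compact support, $V_R\to\gamma y$ in $C^\infty$, uniformly on $[0,T_\eps]$. Hence \eqref{res} persists with a larger $C_n$, and Step 3 is unchanged.
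\end{remark}

\section{The channel case}\label{sec:channel}
Without viscosity, \eqref{OS} becomes
\[
\big(\pa_yD\pa_y-k^2D\big)\chi=0,\qquad D=W-(\gamma y-c)^2,\qquad \lambda=-ikc,\qquad \chi=\frac\phi{\gamma y-c}.
\]
For $\chi(\pm1)=0$ this gives $\int_{-1}^1D\,(|\chi'|^2+k^2|\chi|^2)\dd y=0$, which is a real quadratic equation for $c$. If $|\xi|>\gamma$, its leading and constant coefficients have opposite signs, so $c$ is real. This is the classical stability criterion mentioned in the introduction. For $m>\gamma$, the instability below is therefore caused by viscosity.

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $y_0=1/2$ and $d=m'^2-m^2$. For small $k$, choose a smooth nonincreasing $\xi$ that equals $m'$ for $y\le y_0-k^2$ and $m$ for $y\ge y_0+k^2$. We look for a solution $\phi\in H_0^2(-1,1)$ of \eqref{OS} with
\[
\lambda=-i\gamma ky_0+k^2\sigma,
\]
where $\sigma$ ranges over a compact subset of the right half-plane.

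Let $r(y)=(\sigma+i\gamma(y-y_0)/k)^{-1}$. The right side of \eqref{OS} is
\[
(Wr\phi)''-(W'r\phi)'-k^2Wr\phi .
\]
We have $\|r\|_{L^2}=O(k^{1/2})$, so the first and last terms are $O(k^{1/2})\|\phi\|_{H^2}$ in $H^{-2}$. The function $-W'$ is nonnegative, has integral $d$, and is supported in $|y-y_0|\le k^2$, where $r=\sigma^{-1}+O(k)$. Using $H^1\subset C^{1/2}$, we can thus write \eqref{OS} as
\begin{equation}\label{weak}
\int_{-1}^1\phi''\varphi''\dd y=-\frac d\sigma\,\phi(y_0)\varphi'(y_0)+O(k^{1/2})\|\phi\|_{H^2}\|\varphi\|_{H^2},\qquad\varphi\in H_0^2 .
\end{equation}
The remainder is bilinear in $(\phi,\varphi)$ and holomorphic in $\sigma$.

Let $\phi_0\in H_0^2$ solve $\int\phi_0''\varphi''=-\varphi'(y_0)$ for all $\varphi\in H_0^2$. The Green function $\mathcal G$ of the clamped beam on $(-1,1)$ is symmetric and of class $C^1$, and $\mathcal G(y,y)=(1-y^2)^3/24$. Taking $\varphi=\mathcal G(\cdot,y_0)$ gives
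\[
\phi_0(y_0)=-\frac12\frac{\mathrm d}{\mathrm dy}\mathcal G(y,y)\Big|_{y=y_0}=\frac{y_0(1-y_0^2)^2}8=\frac9{256}.
\]
Equation \eqref{weak} reads $\phi=(d/\sigma)\phi(y_0)\phi_0+\cE\phi$, where now $\cE$ has norm $O(k^{1/2})$ on $H_0^2$. As in Step 3 of Proposition \ref{reduction}, it has a nonzero solution when
\[
\sigma=d\,\big((1-\cE)^{-1}\phi_0\big)(y_0)=\frac{9d}{256}+O(k^{1/2}).
\]
For small $k$, Rouch\'e's theorem gives a root near $9d/256$, so that $\re\lambda>0$. The function $\phi$ is smooth, since it solves an ordinary differential equation with smooth coefficients, and $a=ik\xi\phi/(\lambda+i\gamma ky)$ vanishes at the walls.
\end{proof}

\appendix
\section{The range of the function $B$}\label{app}
We prove Lemma \ref{range}. Put $g(t)=(1-e^{-t^3/3})/t^2$, so that $\sigma B(\sigma)=\int_0^\infty e^{-\sigma t}g\dd t$.

\begin{lemma}\label{gprop}
There is $t_1>1$ such that $g'$ decreases from $1/3$ to $g'(t_1)\in[-1/5,0)$ on $[0,t_1]$, and then increases to $0$. Moreover, $g'(1)>0.149$, $g(t)\le t/3$, $g\ge0.232$ on $[1,2]$, and $g$ is decreasing on $[2,\infty)$.
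\end{lemma}

\begin{proof}
With $v=t^3/3$,
\[
g'=e^{-v}-\frac{2(1-e^{-v})}{3v},\qquad
\frac{\mathrm dg'}{\mathrm dv}=e^{-v}\Big(\frac{2(e^v-1-v)}{3v^2}-1\Big).
\]
The last bracket increases from $-2/3$ to $+\infty$. This gives the stated shape of $g'$, and shows that $g$ first increases and then decreases. We also have
\[
g'(1)=3e^{-1/3}-2>0.149,\qquad g(1)>g(2)=\tfrac14(1-e^{-8/3})>0.232 .
\]
All the claims follow except $g'\ge-1/5$, which is equivalent to
\[
(3v+2)e^{-v}\ge2-\tfrac35v .
\]
This is clear for $v\ge10/3$. For $v\ge4/3$ the left side is convex, so it lies above its tangent $e^{-2}(18-5v)$ at $v=2$. That tangent exceeds the right side on $[4/3,10/3]$. On $[0,4/3]$ the left side is concave, and the inequality holds at both endpoints.
\end{proof}

\begin{lemma}\label{barrier}
We have $\re B<0$ on the curve
\[
\mathcal C=\{i\tau:0<\tau\le1\}\cup\{r+i:0\le r\le1/\sqrt3\}\cup\{\tau(1/\sqrt3+i):\tau\ge1\}.
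\]
\end{lemma}

\begin{proof}
On the first two pieces write $\sigma=\tau(r+i)$ with $r=\tan\vartheta$. Either $\vartheta=0$ and $\tau\le1$, or $\tau=1$ and $0\le\vartheta\le\pi/6$. Then $\re B=-\tau I/|\sigma|$, where
\[
I=\int_0^\infty g_\tau(t)\,e^{-rt}\sin(t-\vartheta)\dd t,\qquad g_\tau(t)=\tau^{-2}g(t/\tau).
\]
We have $g\le g_\tau\le t^{-2}$, and $g_\tau$ is decreasing on $[2,\infty)$. We split the integral into three parts.
\begin{itemize}
\item The part over $[0,\vartheta]$ is present only when $\tau=1$. It is at least $-\int_0^\vartheta\frac t3(\vartheta-t)\dd t=-\vartheta^3/18$.
\item The part over $[\vartheta,\pi+\vartheta]$ is at least the part over $[1,2]$, hence at least $0.232\,e^{-2r}\cdot2\sin\frac12\,\sin(\frac32-\vartheta)$.
\item The rest is an alternating sum with terms of decreasing modulus, so it is at least $-2e^{-\pi r}/\pi^2$.
\end{itemize}
Using $(\pi-2)r\ge\vartheta$ and $e^{2r}\le3.2$, we obtain
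\[
e^{2r}I\ge0.222\sin(\tfrac32-\vartheta)-0.203\,e^{-\vartheta}-0.18\,\vartheta^3 .
\]
The right side is concave on $[0,\pi/6]$. It exceeds $0.01$ at $0$ and $0.03$ at $\pi/6$. Hence $I>0$.

On the third piece $\sigma^3=-|\sigma|^3$. Two integrations by parts, with $g(0)=0$ and $g'(0)=-\int_0^\infty g''$, give
\[
-|\sigma|^3\re B=\int_0^\infty(-g''(t))\,w(\tau t)\dd t,\qquad w(t)=1-e^{-t/\sqrt3}\cos t .
\]
Here $0\le w\le w(5\pi/6)<1.2$, and $w\ge w(1)>0.696$ on $[1,\infty)$. Put $n_1=-g'(t_1)\le1/5$. Since $\tau\ge1$, Lemma \ref{gprop} shows that the integral is at least
\[
0.696\,(0.149+n_1)-1.2\,n_1\ge0.1037-0.1008>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{range}]
Since $g$ is positive and integrable, $B$ is continuous on $\{\re\sigma\ge0\}\setminus\{0\}$. It tends to $\infty$ as $\sigma\to0$ and to $0$ as $\sigma\to\infty$.

Let $\mathcal U\subset\{\re\sigma>0\}$ be the open region that lies between $\mathcal C$ and its complex conjugate and contains the positive real axis. By Lemma \ref{barrier} and symmetry, $\re B<0$ on $\pa\mathcal U\setminus\{0\}$.

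Consider the connected set $\Sigma=\{w\ne0:\re w\ge0\}$. The set $B(\mathcal U)\cap\Sigma$ is nonempty, because $B>0$ on the positive axis. It is open in $\Sigma$ by the open mapping theorem. It is also closed in $\Sigma$. Indeed, if $\sigma_j\in\mathcal U$ and $B(\sigma_j)\to w\in\Sigma$, then no subsequence of $\sigma_j$ can tend to $0$, to $\infty$, or to any other point of $\pa\mathcal U$. Therefore $\Sigma\subset B(\mathcal U)$, which proves the lemma.
\end{proof}

\end{document}
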